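\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Optimal sparsity of interpolation sets]{Optimal sparsity of interpolation sets for nilsequences and distal sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

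\begin{abstract}
Le proved that sublacunary sets are not interpolation sets for nilsequences. We show that an interpolation set for $k$-step nilsequences has $O\big(d^{k-1}\sum_i \log(dL_i)\big)$ points in every generalized arithmetic progression with side lengths $L_1,\dots,L_d$, and that this bound is optimal for every step, every rank and all side lengths. As a consequence, for every $k$ there is a $(k+1)$-step interpolation set that is not a $k$-step interpolation set, as Le conjectured. We also characterize the interpolation sets for the larger class of distal sequences: they are exactly the sets containing no piecewise shifted IP-set. In particular, they have zero Banach density and are closed under finite unions.
\end{abstract}

\maketitle

\section{Introduction}

A set $E\subset\N$ is an \emph{interpolation set} for a class of sequences if each bounded function $E\to\C$ is the restriction of a sequence in that class. The classical examples come from harmonic analysis \cite{GH}. The interpolation sets for Fourier transforms of measures on $\T=\R/\Z$ are the \emph{Sidon sets}, and those for Bohr almost periodic sequences are the \emph{$I_0$-sets}. By a theorem of Strzelecki \cite{Str}, lacunary sets\footnote{A set $\{r_1<r_2<\cdots\}$ is \emph{lacunary} if $\inf_n r_{n+1}/r_n>1$, and \emph{sublacunary} if $(\log r_n)/n\to0$.} are $I_0$-sets.

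Almost periodic sequences form the first level of the hierarchy of nilsequences of Bergelson, Host and Kra \cite{BHK}. Le \cite{Le1} began the study of interpolation sets for $k$-step nilsequences, or \emph{$k$-step interpolation sets} for short. He proved in \cite{Le2} that a sublacunary set is not a $k$-step interpolation set for any $k$. This also follows from work of Bri\"et and Green \cite[Proposition 3.1]{BG}. Equivalently, a $k$-step interpolation set $E$ satisfies
\[
\liminf_{N\to\infty}\frac{|E\cap[1,N]|}{\log N}<\infty .
\]
This condition concerns only some initial intervals, and it is the same for every $k$. Our main result bounds $E$ in all progressions at once, with the correct dependence on the step.

\begin{definition}
A \emph{progression of rank $d\ge1$ with side lengths $L_1,\dots,L_d\ge2$} is a set
\[
P=\{a_0+n_1a_1+\dots+n_da_d:\ n_i\in\Z,\ 0\le n_i<L_i\},
\]
where the $a_i$ and $L_i$ are integers. It is \emph{proper} if $|P|=L_1\cdots L_d$.
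\end{definition}

\begin{theorem}\label{thm:main}
Let $E\subset\N$ be a $k$-step interpolation set. There is a constant $C=C(E,k)$ such that
\begin{equation}\label{eq:main}
|E\cap P|\le C\,d^{k-1}\sum_{i=1}^d\log(dL_i)
\end{equation}
for every $d$ and every progression $P$ of rank $d$ with side lengths $L_1,\dots,L_d$.
\end{theorem}

For $E=\{r_1<r_2<\cdots\}$, the case $d=1$ gives a number $\lambda>1$ with $r_{m+n}-r_m\ge\lambda^n-1$ for all $m$ and $n$, which contains Le's theorem. Large ranks give obstructions unrelated to growth. For instance, if $a_{i+1}\ge2a_i$, the sums of $k+1$ distinct terms of $(a_i)$ do not form a $k$-step interpolation set, however fast $(a_i)$ grows. Indeed, $\binom{d}{k+1}$ of these sums lie in a progression of rank $d$ with all side lengths $2$.

The bound \eqref{eq:main} cannot be improved in any range of the parameters, and a single set attains it in all of them.

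\begin{theorem}\label{thm:sharp}
For every $k\in\N$ there are $c_k>0$ and a $k$-step interpolation set $E$ with the following property. For all $d\ge1$ and $L_1,\dots,L_d\ge2$, some proper progression $P$ with these side lengths satisfies
\[
|E\cap P|\ge c_k\,d^{k-1}\sum_{i=1}^d\log(dL_i).
\]
\end{theorem}

The two theorems together prove a conjecture of Le \cite{Le1}, who settled the case $k=1$. It is restated as \cite[Question 6.1]{Le2}.

\begin{corollary}\label{cor:hierarchy}
For every $k\in\N$, some $(k+1)$-step interpolation set is not a $k$-step interpolation set.
\end{corollary}

For $k=1$, inequality \eqref{eq:main} is a form of the classical mesh condition for Sidon sets, whose optimality was studied by Kahane; see \cite{Kah1,Kah2}. Like the argument of Bri\"et and Green, our proof plays random signs against a bound on covering numbers of nilsequences. On intervals such bounds are due to Frantzikinakis \cite[Proposition 6.2]{Fra} (see also Altman \cite{Alt}), and they would suffice for $d=1$. The new ingredient is a covering bound with the exact dependence on the rank and the side lengths. The proof of Theorem \ref{thm:sharp} uses Lindstr\"om's coin-weighing construction \cite{Lin}, together with Le's idea \cite{Le1} of interpolating by functions of a polynomial phase.

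Two further results describe the scope of Theorem \ref{thm:main}. First, no bound on the step has to be assumed. An \emph{$\infty$-step nilsequence} is a uniform limit of nilsequences of arbitrary steps.

\begin{proposition}\label{prop:infinite}
Every interpolation set for $\infty$-step nilsequences is a $k$-step interpolation set for some $k\in\N$.
\end{proposition}

Second, the converse of Theorem \ref{thm:main} is false. For $k=1$ this is classical, since a union of two lacunary sets need not be an $I_0$-set \cite{GH}. For $k\ge2$ it fails even if one is allowed to raise the step.

\begin{proposition}\label{prop:converse}
For every $\gamma>1$ there is a set $E\subset\N$ which is not a $k$-step interpolation set for any $k$, although
\[
|E\cap P|\le(d+1)^\gamma+\log_2(L_1\cdots L_d)
\]
for every progression $P$ of rank $d$ with side lengths $L_1,\dots,L_d$.
\end{proposition}

Nilsequences are distal, and Le asked which of his results extend to interpolation sets for distal sequences \cite[Questions 6.3 and 6.4]{Le2}. We call these \emph{distal interpolation sets}. They were studied further by Koutsogiannis, Le, Moreira, Pavlov and Richter \cite[Sections 7 and 8]{KLMPR}, who point out that sets such as $\{\lfloor n^{1+\epsilon}\rfloor:n\in\N\}$ are examples, while IP-sets are not. We give a complete characterization. For $h_1,\dots,h_n\in\N$, put
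\[
\Sigma(h_1,\dots,h_n)=\Big\{\sum_{i\in I}h_i:\ I\subset\{1,\dots,n\}\Big\},
\]
where the empty sum $0$ is included.

\begin{definition}
A set $E\subset\N$ is \emph{scattered} if there is no infinite sequence $h_1,h_2,\ldots\in\N$ such that $E$ contains a translate of $\Sigma(h_1,\dots,h_n)$ for every $n$.
\end{definition}

These sets were introduced by Banakh, Protasov and Slobodianiuk \cite{BPS}. In their terminology, the condition says that $E$ contains no piecewise shifted IP-set.

\begin{theorem}\label{thm:distal}
A set $E\subset\N$ is a distal interpolation set if and only if it is scattered.
\end{theorem}

\begin{corollary}\label{cor:distal}
\leavevmode
\begin{enumerate}
\item[(a)] Every distal interpolation set has zero upper Banach density.
\item[(b)] Every set whose gaps tend to infinity is a distal interpolation set.
\item[(c)] The union of two distal interpolation sets is a distal interpolation set.
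\end{enumerate}
\end{corollary}

The gaps in (b) may grow arbitrarily slowly. So the optimal bound in intervals of length $N$ is $o(N)$ for distal sequences, compared with $O(\log N)$ for nilsequences. Part (c) answers \cite[Question 6.3]{Le2}, which is the case where one of the two sets is finite.

\section{Background}

\subsection{Nilsequences}\label{sec:nil}
A \emph{$k$-step nilmanifold} is a quotient $X=G/\Gamma$ of a nilpotent Lie group of step at most $k$ by a discrete cocompact subgroup. A \emph{basic $k$-step nilsequence} has the form $n\mapsto F(g^nx)$ with $F\in C(X)$, $g\in G$ and $x\in X$. A \emph{$k$-step nilsequence} is a uniform limit of basic ones. These sequences form a uniformly closed algebra, which contains $n\mapsto F(\alpha n^k)$ for all $F\in C(\T)$ and $\alpha\in\R$.

We use two standard facts \cite[Section 10.5]{HK}. Every basic $k$-step nilsequence has a representation in which $G$ is connected and simply connected, and from now on we consider only such $G$. Up to isomorphism there are countably many such pairs $(G,\Gamma)$.

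Since each $C(X)$ is separable, we can fix a sequence of pairs $(X_j,F_j)$, with $X_j=G_j/\Gamma_j$ a $k$-step nilmanifold and $F_j:X_j\to[-1,1]$ continuous, such that every $k$-step nilsequence with values in $[-1,1]$ is a uniform limit of sequences
\[
n\mapsto F_j(g^nx)\qquad(j\in\N,\ g\in G_j,\ x\in X_j).
\]
We call this sequence of pairs the \emph{$k$-step list}.

\subsection{Mal'cev bases}\label{sec:malcev}
Let $G/\Gamma$ be a $k$-step nilmanifold and let $\mathfrak g=\mathfrak g_1\supset\dots\supset\mathfrak g_{k+1}=0$ be the lower central series of the Lie algebra of $G$. Then $[\mathfrak g_i,\mathfrak g_j]\subset\mathfrak g_{i+j}$, and $\exp:\mathfrak g\to G$ is a bijection. By Mal'cev's theory \cite[Chapter 5]{CG}, there are a basis $\xi_1,\dots,\xi_m$ of $\mathfrak g$ and integers $1\le w_1\le\dots\le w_m\le k$ such that
\[
\exp\xi_i\in\Gamma\ \text{ for all }i,\qquad \mathfrak g_j=\operatorname{span}\{\xi_i:w_i\ge j\}\ \text{ for all }j.
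\]

\subsection{A criterion for interpolation}
The following observation goes back to Hartman and Ryll-Nardzewski \cite{HRN}.

\begin{lemma}\label{lem:criterion}
Suppose that for each $A\subset E$ some $k$-step nilsequence with values in $[0,1]$ agrees with $1_A$ on $E$. Then $E$ is a $k$-step interpolation set.
\end{lemma}

\begin{proof}
By linearity it is enough to extend functions $f:E\to[0,1]$. Write $f=\sum_{j\ge1}2^{-j}1_{A_j}$ and extend each $1_{A_j}$. The resulting series converges uniformly.
\end{proof}

\subsection{Distal sequences}
A continuous map $T$ of a compact metric space $(X,\rho)$ is \emph{distal} if $\inf_{n\in\N}\rho(T^nx,T^ny)>0$ whenever $x\ne y$. A \emph{distal sequence} has the form $n\mapsto F(T^nx)$ with $T$ distal, $F\in C(X)$ and $x\in X$. We need three standard properties.
\begin{enumerate}
\item[(D1)] Distal sequences form a uniformly closed algebra, because countable products of distal systems are distal. This algebra contains the periodic sequences and is preserved by composition with continuous maps $\C\to\C$.
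\item[(D2)] If $f$ is a real distal sequence, then $n\mapsto\exp\big(2\pi i\sum_{j=1}^{n-1}f(j)\big)$ is distal. Indeed, if $T$ is distal and $F$ is real and continuous, then $(x,y)\mapsto(Tx,y+F(x))$ is distal on $X\times\T$.
\item[(D3)] Every point $y$ of a distal system is IP$^*$-recurrent \cite[Theorem 9.11]{Fur}. That is, given a neighborhood $U$ of $y$ and $h_1,h_2,\ldots\in\N$, we have $T^qy\in U$ for some nonzero $q\in\bigcup_n\Sigma(h_1,\dots,h_n)$.
\end{enumerate}

\subsection{Notation}
We write $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to $\Z$. The supremum norm is $\|\cdot\|_\infty$, and $\mathbf e_1,\mathbf e_2,\dots$ are the standard basis vectors. We put $I_H=\{0,\dots,H-1\}$. The \emph{box} with side lengths $L_1,\dots,L_d\ge2$ is $I_{L_1}\times\dots\times I_{L_d}$.

\section{Progressions and interpolation sets}

\subsection{Covering nilsequences on a finite set}
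The following quantity will bound the amount of information that a nilsequence can carry on a finite set.

\begin{definition}
Let $P\subset\Z$ be finite and nonempty. A \emph{$k$-frame} for $P$ consists of a finite set $S$, a surjection $p:S\to P$, and finite sets $\cB_1\subset\dots\subset\cB_k$ of nonzero functions $S\to\Z$, whose real linear spans $V_1\subset\dots\subset V_k$ satisfy
\[
1,p\in V_1,\qquad V_iV_j\subset V_{i+j}\quad(i+j\le k).
\]
The \emph{cost} of the frame is $\sum_{b\in\cB_k}\log\big(2|\cB_k|\,\|b\|_\infty\big)$. We write $\kappa_k(P)$ for the least cost of a $k$-frame for $P$.
\end{definition}

Frames exist, since one can take $\cB_j$ to be the nonzero functions among $1,p,\dots,p^j$. Every cost is the logarithm of an integer greater than $1$. Hence the least cost is attained, and $\kappa_k(P)\ge\log2$.

\begin{lemma}\label{lem:cost}
If $P$ is a progression of rank $d$ with side lengths $L_1,\dots,L_d$, then
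\[
\kappa_k(P)\le(2k+1)2^k\,d^{k-1}\sum_{i=1}^d\log(dL_i).
\]
\end{lemma}

\begin{proof}
Let $S$ be the box with these side lengths, let $p$ be the affine map defining $P$, and let $\cB_j$ consist of the monomials of degree at most $j$ in $n_1,\dots,n_d$. Put $n_0=L_0=1$. Every member of $\cB_k$ has the form $n_{i_1}\cdots n_{i_k}$ with $i_1,\dots,i_k\in\{0,\dots,d\}$, and is bounded by $L_{i_1}\cdots L_{i_k}$. So the cost is at most
\[
(d+1)^k\log\big(2(d+1)^k\big)+k(d+1)^{k-1}\sum_{i=1}^d\log L_i .
\]
Now use $d+1\le2d$ and $d\log(2d)\le\sum_{i=1}^d\log(dL_i)$.
\end{proof}

In the next two lemmas we fix a $k$-frame of cost $\kappa$ and an integer $q\ge1$.

\begin{lemma}\label{lem:round}
For $1\le j\le k$ there is a set $W_j\subset V_j$ with $\log|W_j|\le(1+\log_2q)\kappa$ such that every $f\in V_j$ can be written as
\[
f=u+v+z,\qquad u,z\in V_j,\quad \|u\|_\infty\le1/q,\quad v\in W_j,\quad z(S)\subset\Z .
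\]
\end{lemma}

\begin{proof}
Put $N_b=q|\cB_k|\,\|b\|_\infty$. Let $W_j$ be the set of sums $\sum_{b\in\cB_j}(t_b/N_b)b$ with integers $0\le t_b<N_b$. Since $\kappa\ge|\cB_k|\log2$, we have
\[
\log|W_j|\le\kappa+|\cB_k|\log q\le(1+\log_2q)\kappa .
\]
Given $f=\sum_{b\in\cB_j}c_bb$, take $z=\sum_b\lfloor c_b\rfloor b$ and define $v$ by $t_b=\lfloor N_b(c_b-\lfloor c_b\rfloor)\rfloor$. The remainder $u$ satisfies $\|u\|_\infty\le\sum_b\|b\|_\infty/N_b\le1/q$.
\end{proof}

We now lift this decomposition to a nilpotent group. The small factors are kept on the left, so they are never conjugated by large elements and no precision is lost. Fix a $k$-step nilmanifold $G/\Gamma$ and a basis as in Section \ref{sec:malcev}.

\begin{lemma}\label{lem:factor}
For all $g,y\in G$ there are functions $u_i:S\to[-1/q,1/q]$, $v_i\in W_{w_i}$ and $z_i:S\to\Z$ such that
\[
g^{p(s)}y=\prod_{i=1}^m\exp(u_i(s)\xi_i)\,\prod_{i=1}^m\exp(v_i(s)\xi_i)\,\prod_{i=1}^m\exp(z_i(s)\xi_i)\qquad(s\in S).
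\]
Each product is taken in increasing order of $i$.
\end{lemma}

\begin{proof}
For $1\le i\le m+1$, consider the space of $\mathfrak g$-valued functions on $S$ given by
\[
\mathfrak p_i=\Big\{\sum_{l=i}^mf_l\xi_l:\ f_l\in V_{w_l}\Big\}.
\]
We claim that $[\mathfrak p_1,\mathfrak p_i]\subset\mathfrak p_{i+1}$ for the pointwise bracket. Let $f\in V_{w_a}$ and $f'\in V_{w_l}$. If $w_a+w_l>k$, then $[f\xi_a,f'\xi_l]=0$. Otherwise this bracket is a linear combination of functions $ff'\xi_t$ with $w_t\ge w_a+w_l$. For such $t$ we have $t>l$ and $ff'\in V_{w_a+w_l}\subset V_{w_t}$. This proves the claim.

By the claim and the Baker--Campbell--Hausdorff formula, the sets $\cG_i=\exp\mathfrak p_i$ are groups under pointwise multiplication. They are normal in $\cG_1$, and $\cG_i/\cG_{i+1}$ is central in $\cG_1/\cG_{i+1}$. Moreover, $\exp(\sum_{l\ge i}f_l\xi_l)\equiv\exp(f_i\xi_i)\pmod{\cG_{i+1}}$. Since $1,p\in V_1$, the map
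\[
h(s)=g^{p(s)}y=\exp(p(s)\log g)\exp(\log y)
\]
belongs to $\cG_1$.

We choose $u_i,v_i,z_i\in V_{w_i}$ successively so that $h\equiv U_iY_iZ_i\pmod{\cG_{i+1}}$, where $U_i,Y_i,Z_i$ are the three products in the statement, stopped at index $i$. For $i=0$ this says that $h\in\cG_1$. If it holds for $i-1$, then
\[
h\equiv U_{i-1}Y_{i-1}Z_{i-1}\exp(f\xi_i)\pmod{\cG_{i+1}}
\]
for some $f\in V_{w_i}$. Write $f=u_i+v_i+z_i$ as in Lemma \ref{lem:round}. Then $\exp(f\xi_i)=\exp(u_i\xi_i)\exp(v_i\xi_i)\exp(z_i\xi_i)$, and all three factors are central modulo $\cG_{i+1}$. Moving them into place gives the congruence for $i$. As $\cG_{m+1}$ is trivial, the case $i=m$ is the lemma.
\end{proof}

\begin{proposition}\label{prop:cover}
Let $X=G/\Gamma$ be a $k$-step nilmanifold, let $F:X\to[-1,1]$ be continuous, and let $\epsilon>0$. There is $C=C(X,F,\epsilon)$ with the following property. For each finite nonempty $P\subset\Z$ there is a family of at most $\exp(C\kappa_k(P))$ functions $P\to[-1,1]$ such that, for all $g\in G$ and $x\in X$, some member is within $\epsilon$ of $n\mapsto F(g^nx)$ at every point of $P$.
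\end{proposition}

\begin{proof}
Since $X$ is compact, there is $q\in\N$ such that $|F(Ux)-F(x)|\le\epsilon$ for all $x\in X$ and all $U=\prod_i\exp(t_i\xi_i)$ with $|t_i|\le1/q$. Take a frame of cost $\kappa_k(P)$, and for each $n\in P$ choose $s_n\in S$ with $p(s_n)=n$.

Apply Lemma \ref{lem:factor} with $x=y\Gamma$. The third product there lies in $\Gamma$, so
\[
\Big|F(g^nx)-F\Big(\prod_{i=1}^m\exp(v_i(s_n)\xi_i)\,\Gamma\Big)\Big|\le\epsilon\qquad(n\in P).
\]
There are at most $\exp\big(m(1+\log_2q)\kappa_k(P)\big)$ choices for $(v_1,\dots,v_m)$.
\end{proof}

\subsection{Proof of the main theorem}
The use of random signs in the next proof follows \cite[Proposition 3.1]{BG}.

\begin{proposition}\label{prop:orth}
Let $E\subset\N$, and suppose that $|E\cap P|/\kappa_k(P)$ is unbounded as $P$ ranges over the finite nonempty subsets of $\Z$. Then there are finite nonempty sets $A_1,A_2,\ldots\subset E$ and a function $\omega:E\to\{-1,1\}$ such that
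\begin{equation}\label{eq:orth}
\lim_{t\to\infty}\frac1{|A_t|}\sum_{n\in A_t}\omega(n)\psi(n)=0
\end{equation}
for every $k$-step nilsequence $\psi$. In particular, $E$ is not a $k$-step interpolation set.
\end{proposition}

\begin{proof}
Let $(X_j,F_j)$ be the $k$-step list. By Proposition \ref{prop:cover} and the bound $\kappa_k\ge\log2$, for each $t$ there is a constant $C_t$ with the following property. On any finite nonempty $P$, all sequences $F_j(g^nx)$ with $j\le t$ are approximated to within $1/t$ by a family of at most $\exp(C_t\kappa_k(P))$ functions $P\to[-1,1]$.

Suppose that $A_1,\dots,A_{t-1}$ have been chosen, and let $E'$ be the complement of their union in $E$. Since $\kappa_k\ge\log2$, the ratio $|E'\cap P|/\kappa_k(P)$ is still unbounded. Choose $P$ such that $A_t=E'\cap P$ satisfies
\[
|A_t|>2t^2(C_t+1)\kappa_k(P).
\]
Choose independent uniform signs $\omega(n)$ for $n\in A_t$. For each $f:P\to[-1,1]$, Hoeffding's inequality gives
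\[
\mathbb P\Big(\Big|\sum_{n\in A_t}\omega(n)f(n)\Big|\ge\frac{|A_t|}t\Big)\le2\exp\Big(-\frac{|A_t|}{2t^2}\Big)<\exp(-C_t\kappa_k(P)).
\]
By a union bound over the approximating family, we can fix the signs on $A_t$ so that
\[
\Big|\frac1{|A_t|}\sum_{n\in A_t}\omega(n)F_j(g^nx)\Big|\le\frac2t\qquad(j\le t,\ g\in G_j,\ x\in X_j).
\]

The sets $A_t$ are disjoint, so these choices are compatible. Put $\omega=1$ on the rest of $E$. Then \eqref{eq:orth} holds for every sequence $F_j(g^nx)$. By linearity and uniform approximation, it holds for every $k$-step nilsequence. An extension of $\omega$ would make all the averages in \eqref{eq:orth} equal to $1$, so no $k$-step nilsequence extends $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:orth}, there is $C'$ such that $|E\cap P|\le C'\kappa_k(P)$ for all finite nonempty $P\subset\Z$. Lemma \ref{lem:cost} now gives \eqref{eq:main}.
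\end{proof}

\begin{remark}
By dominated convergence, \eqref{eq:orth} also holds when $\psi$ is the integral of a uniformly bounded measurable family of $k$-step nilsequences against a finite complex measure. So \eqref{eq:main} holds for the interpolation sets of this larger class too. For $k=1$ these include all Sidon sets.
\end{remark}

\subsection{Nilsequences of unbounded step}
We use a Baire category argument of a kind that is standard for $I_0$-sets \cite{GH}.

\begin{proof}[Proof of Proposition \ref{prop:infinite}]
Let $E$ be an interpolation set for $\infty$-step nilsequences. Let $(X=G/\Gamma,F)$ belong to the $k$-step list for some $k$, and let $K$ belong to a fixed countable cover of $G$ by compact sets. Let $\Omega(X,F,K)$ be the set of $\omega\in\{-1,1\}^E$ for which some $(g,x)\in K\times X$ satisfies
\[
\omega(n)F(g^nx)\ge1/2\quad\text{for all }n\in E.
\]
This set is closed because $K\times X$ is compact.

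These countably many sets cover $\{-1,1\}^E$. Indeed, on $E$ each $\omega$ is within $1/4$ of a nilsequence of finite step. After taking the real part and truncating, this nilsequence has values in $[-1,1]$, so it is within $1/4$ of a sequence coming from one of the lists.

By Baire's theorem some $\Omega(X,F,K)$ has nonempty interior. Let $k$ be the step of $X$. There is then a finite set $E_0$ such that every choice of signs on $E\setminus E_0$ extends to a member of $\Omega(X,F,K)$. Compose $F$ with a continuous map $[-1,1]\to[0,1]$ equal to $0$ on $[-1,-1/2]$ and to $1$ on $[1/2,1]$. Lemma \ref{lem:criterion} shows that $E\setminus E_0$ is a $k$-step interpolation set. Adding a finite set preserves this property, by \cite[Theorem 1.2]{Le2}.
\end{proof}

\section{New interpolation sets for nilsequences}

To prove Theorem \ref{thm:sharp}, we first find large subsets of boxes on which polynomial phases can be prescribed. We then embed these subsets in $\N$. Both steps use the classical nested interval argument.

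\begin{lemma}\label{lem:nested}
Let $0<\eta\le1/2$, and let $b_1,\dots,b_r>0$ satisfy $b_{i+1}\ge b_i/\eta$. For all $\phi_1,\dots,\phi_r\in\T$, every closed interval of length at least $2/b_1$ contains a closed interval of length $2\eta/b_r$ whose points $\alpha$ satisfy $\|b_i\alpha-\phi_i\|\le\eta$ for all $i$.
\end{lemma}

\begin{proof}
The middle half of a closed interval of length at least $2/b_i$ contains a solution of $b_i\alpha\equiv\phi_i\pmod1$. The closed interval of radius $\eta/b_i$ around this solution lies in the original interval, and $\|b_i\alpha-\phi_i\|\le\eta$ on it. If $i<r$, its length is at least $2/b_{i+1}$, so we can iterate.
\end{proof}

\begin{definition}
A finite set $S\subset\Z^d$ is \emph{$k$-flexible} if for every $\phi:S\to\T$ there is a real polynomial $Q$ of degree at most $k$ with $\|Q(s)-\phi(s)\|\le1/16$ for all $s\in S$.
\end{definition}

\begin{lemma}\label{lem:linear}
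The box with side lengths $L_1,\dots,L_d$ contains a $1$-flexible set of size at least $\frac1{64}\sum_i\log(dL_i)$.
\end{lemma}

\begin{proof}
The set $\{16^j\mathbf e_i:1\le i\le d,\ j\ge0,\ 16^j<L_i\}$ has at least $\frac14\sum_i\log_2L_i$ elements. It is $1$-flexible, since Lemma \ref{lem:nested} lets us choose the coefficient of each coordinate separately. It remains to find, for $d\ge2$, a $1$-flexible subset of $\{0,1\}^d$ of size at least $\frac1{32}d\log_2d$. The larger of the two sets will then do.

We adapt Lindstr\"om's construction \cite{Lin}. Let $r=\lfloor\log_2d\rfloor$. Index $2^r$ of the coordinates by the subsets $y$ of $\{1,\dots,r\}$, and set the other coordinates to zero. For each nonempty $a\subset\{1,\dots,r\}$ and each integer $j$ with $0\le4j\le|a|-1$, choose a family $\mathcal F_{a,j}$ of exactly $16^j$ subsets of $a$ of even size. Define a vector $v^{a,j}$ by
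\[
v^{a,j}_y=\begin{cases}1&\text{if }y\cap a\in\mathcal F_{a,j},\\0&\text{otherwise.}\end{cases}
\]
For nonempty $b\subset\{1,\dots,r\}$ consider the linear form $\lambda_b(v)=\sum_{y\subset b}(-1)^{|y|}v_y$. Then
\begin{equation}\label{eq:triangular}
\lambda_a(v^{a,j})=16^j,\qquad\lambda_b(v^{a,j})=0\quad\text{if }b\not\subset a.
\end{equation}
For the second identity, fix $i\in b\setminus a$ and note that the terms indexed by $y$ and $y\triangle\{i\}$ cancel. By \eqref{eq:triangular} the vectors $v^{a,j}$ are distinct. Their number is
\[
\sum_a\Big\lceil\frac{|a|}4\Big\rceil\ge\frac{r2^r}8\ge\frac{d\log_2d}{32}.
\]

For $Q=\sum_b\theta_b\lambda_b$ we have
\[
Q(v^{a,j})=16^j\theta_a+\sum_{b\subsetneq a}\theta_b\lambda_b(v^{a,j}).
\]
Choose the numbers $\theta_a$ in order of increasing $|a|$. When we reach $a$, the last sum is already fixed. Lemma \ref{lem:nested} then gives $\theta_a$ such that $\|Q(v^{a,j})-\phi(v^{a,j})\|\le1/16$ for all $j$. So the vectors $v^{a,j}$ form a $1$-flexible set.
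\end{proof}

\begin{lemma}\label{lem:flexible}
For each $k$ there is $c_k>0$ such that every box with side lengths $L_1,\dots,L_d$ contains a $k$-flexible set of size at least $c_kd^{k-1}\sum_i\log(dL_i)$.
\end{lemma}

\begin{proof}
We use induction on $k$, with $c_1=1/64$ and $c_k=c_{k-1}/(3\cdot2^k)$. Lemma \ref{lem:linear} covers the cases $k=1$ and $d=1$. Let $k,d\ge2$, and assume that $L_1\ge\dots\ge L_d$. Put $d'=\lceil d/2\rceil$, and let $S'$ be the $(k-1)$-flexible set given by the induction hypothesis for the side lengths $L_1,\dots,L_{d'}$. Define
\[
S=\{(s,\mathbf e_i)\in\Z^{d'}\times\Z^{d-d'}:\ s\in S',\ 1\le i\le d-d'\}.
\]
Given $\phi:S\to\T$, approximate $s\mapsto\phi(s,\mathbf e_i)$ by a polynomial $Q_i$ of degree at most $k-1$. Then $Q(x,y)=\sum_iy_iQ_i(x)$ approximates $\phi$, so $S$ is $k$-flexible.

We have $d-d'\ge d/3$, $d'\ge d/2$ and $(d'L_i)^2\ge dL_i$. Since the first $d'$ sides are the longest,
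\[
|S|\ge\frac d3\,c_{k-1}\Big(\frac d2\Big)^{k-2}\cdot\frac14\sum_{i=1}^d\log(dL_i)=c_kd^{k-1}\sum_{i=1}^d\log(dL_i).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:embed}
Let $S$ be a $k$-flexible subset of a box $B\subset\Z^d$, and let $\delta,N>0$. There are $\delta'>0$ and an affine map $p:\Z^d\to\Z$, injective and greater than $N$ on $B$, with the following property. For every $\phi:S\to\T$, every closed interval of length $\delta$ contains a closed interval of length $\delta'$ whose points $\alpha$ satisfy
\[
\|\alpha p(s)^k-\phi(s)\|\le1/8\qquad(s\in S).
\]
\end{lemma}

\begin{proof}
For a large integer $M$, put $p(\mathbf n)=M+\sum_{i=1}^dM^{(k+1)^i}n_i$. This map is injective and greater than $N$ on $B$ once $M$ exceeds $N$ and all the side lengths. In multi-index notation, with $j_0=k-|\mathbf j|$,
\[
p(\mathbf n)^k=\sum_{|\mathbf j|\le k}b_{\mathbf j}\mathbf n^{\mathbf j},\qquad b_{\mathbf j}=\binom{k}{j_0,\dots,j_d}M^{\sum_{i=0}^dj_i(k+1)^i}.
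\]
The exponents of $M$ are positive, and they are distinct by uniqueness of expansions in base $k+1$. So every $b_{\mathbf j}$ is at least $M$. When the $b_{\mathbf j}$ are ordered by exponent, consecutive ratios are at least $M/k!$.

Let $\eta=\big(16\sum_{|\mathbf j|\le k}\max_B\mathbf n^{\mathbf j}\big)^{-1}$, which does not depend on $M$. Take $M\ge\max(k!/\eta,2/\delta)$ and put $\delta'=2\eta/\max_{\mathbf j}b_{\mathbf j}$. Given $\phi$, choose $Q=\sum_{|\mathbf j|\le k}\theta_{\mathbf j}\mathbf n^{\mathbf j}$ with $\|Q-\phi\|\le1/16$ on $S$. By Lemma \ref{lem:nested}, every closed interval of length $\delta$ contains one of length $\delta'$ on which $\|\alpha b_{\mathbf j}-\theta_{\mathbf j}\|\le\eta$ for all $\mathbf j$. For these $\alpha$ we have $\|\alpha p(\mathbf n)^k-Q(\mathbf n)\|\le1/16$ throughout $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Enumerate all boxes of all dimensions as $B_1,B_2,\dots$, and let $S_t\subset B_t$ be given by Lemma \ref{lem:flexible}. Put $\delta_0=1$. For $t=1,2,\dots$, apply Lemma \ref{lem:embed} to $S_t$, with $\delta=\delta_{t-1}$ and with $N$ larger than all elements of $p_1(B_1),\dots,p_{t-1}(B_{t-1})$. This gives $\delta_t$ and $p_t$. The sets $p_t(B_t)$ are disjoint proper progressions, and
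\[
E=\bigcup_tp_t(S_t)
\]
satisfies the required lower bound.

Let $A\subset E$. Define $\phi=0$ on $A$ and $\phi=1/2$ on $E\setminus A$. By construction there are nested closed intervals $[0,1]\supset J_1\supset J_2\supset\cdots$, with $J_t$ of length $\delta_t$, such that $\|\alpha n^k-\phi(n)\|\le1/8$ for all $\alpha\in J_t$ and $n\in p_t(S_t)$. Take $\alpha\in\bigcap_tJ_t$. Let $F:\T\to[0,1]$ be continuous, equal to $1$ on $[-1/8,1/8]$ and to $0$ on $[3/8,5/8]$. The $k$-step nilsequence $F(\alpha n^k)$ agrees with $1_A$ on $E$. By Lemma \ref{lem:criterion}, $E$ is a $k$-step interpolation set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hierarchy}]
Take the set given by Theorem \ref{thm:sharp} for step $k+1$. If it were a $k$-step interpolation set, Theorem \ref{thm:main} would give $c_{k+1}d\le C$ for all $d$.
\end{proof}

\section{Sparse sets that are not interpolation sets}

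Proposition \ref{prop:orth} applies to polynomial images of boxes as well as to progressions. We use this to prove Proposition \ref{prop:converse}.

\begin{lemma}\label{lem:lagrange}
Let $\gamma>1$, and let $D,L\in\N$ satisfy $D\le L\le D^\gamma$. Every $A\subset\{1,\dots,L\}^r$ has a subset $A'$ such that $|A|\le|A'|^\gamma$ and every real function on $A'$ is the restriction of a polynomial of degree less than $D$ in each variable.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Cut $A$ into $L$ slices according to the last coordinate, and apply the induction hypothesis to each slice. Let $a_1\ge\dots\ge a_L$ be the sizes of the resulting subsets, and let $A'$ be the union of the $D$ largest. Lagrange interpolation in the last variable gives the required polynomials. Moreover,
\[
|A|\le\sum_{i=1}^La_i^\gamma\le\sum_{i=1}^Da_i^\gamma+(D^\gamma-D)a_D^\gamma\le\Big(\sum_{i=1}^Da_i\Big)^\gamma=|A'|^\gamma .
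\]
The third inequality holds because $(\sum_{i\le D}t_i)^\gamma-\sum_{i\le D}t_i^\gamma$ is nondecreasing in each $t_i\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:converse}]
Fix $r\in\N$ with $r\gamma>r+1$. For $D\ge2$ let $S_D=\{1,\dots,\lfloor D^\gamma\rfloor\}^r$ and $N_D=|S_2|+\dots+|S_D|$. Let $\mu_1,\dots,\mu_{D^r}$ be the monomials of degree less than $D$ in each variable, viewed as functions on $S_D$. We define sets $E_D$ recursively. Choose an integer $K_D$ larger than each of
\[
4^{N_D^2},\qquad|S_D|\max_i\|\mu_i\|_\infty,\qquad\sum_{n\in E_2\cup\dots\cup E_{D-1}}n,
\]
and put
\[
M_D=K_D^2,\qquad p_D=\sum_{i=1}^{D^r}M_D^i\,\mu_i,\qquad E_D=p_D(S_D).
\]
The coordinates of $x$ occur among the base $M_D$ digits of $p_D(x)$, so $p_D$ is injective. The sets $E_D$ are disjoint. Let $E$ be their union.

Fix $k$. Taking $\cB_j$ to be the monomials of degree at most $jD$ in each variable gives a $k$-frame for $E_D$ of cost $O_{k,r,\gamma}(D^{r+1}\log D)$. Since $|E_D|\ge2^{-r}D^{r\gamma}$, Proposition \ref{prop:orth} shows that $E$ is not a $k$-step interpolation set.

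Now let $P$ be a progression of rank $d$. Put $\ell=\log_2(L_1\cdots L_d)\ge d$ and $R=4^{\ell^2}$. We claim that any $d+2$ elements of $P$ satisfy a nontrivial homogeneous linear relation with integer coefficients of absolute value at most $R$. Indeed, the corresponding $d+2$ vectors $(1,n_1,\dots,n_d)$ are linearly dependent. By Cramer's rule they satisfy a relation whose nonzero coefficients are, up to sign, minors of the matrix they form. Each minor has absolute value at most $(d+1)!\,L_1\cdots L_d\le2^{d^2+\ell}\le R$.

If $K_D<R$, then $N_D<\ell$. So the sets $E_D$ with $K_D<R$ have at most $\ell$ elements in total. For each $D$ with $K_D\ge R$, let $A_D=\{x\in S_D:p_D(x)\in P\}$, and let $A_D'\subset A_D$ be given by Lemma \ref{lem:lagrange}.

Suppose that $\sum_D|A_D'|\ge d+2$. Then the elements of $\bigcup_Dp_D(A_D')$ satisfy a relation as above. Let $D$ be the largest index that occurs in it with a nonzero coefficient, and let $c_x$ be the coefficient of $p_D(x)$. The relation reads
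\[
s_0+\sum_{i=1}^{D^r}s_iM_D^i=0,\qquad s_i=\sum_{x\in A_D'}c_x\mu_i(x)\quad(i\ge1),
\]
where $s_0$ is the contribution of the smaller indices. All the $s_i$, including $s_0$, are integers with $|s_i|<RK_D\le M_D$, so they all vanish. Thus $\sum_xc_xQ(x)=0$ for every polynomial $Q$ of degree less than $D$ in each variable. By the choice of $A_D'$, every $c_x$ is zero, a contradiction.

Hence $\sum_D|A_D'|\le d+1$, and
\[
|E\cap P|\le\ell+\sum_D|A_D'|^\gamma\le\ell+(d+1)^\gamma.\qedhere
\]
\end{proof}

\section{Interpolation sets for distal sequences}

\subsection{Removing long gaps}
For $E\subset\N$ and $H\in\N$, put
\[
E^{(H)}=\{n\in E:\ n+h\in E\text{ for some }1\le h\le H\}.
\]
The first lemma reduces interpolation on $E$ to interpolation on its short gaps. Across a long gap, a small change in a cocycle can produce any desired rotation. Skew products with prescribed behavior along a sparse sequence were constructed earlier by Pavlov \cite{Pav}. Here the base is an arbitrary distal system, which allows the construction to be iterated.

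\begin{lemma}\label{lem:gaps}
If $E^{(H)}+I_H$ is a distal interpolation set for every $H\in\N$, then so is $E$.
\end{lemma}

\begin{proof}
Finite sets are interpolated by periodic sequences, so let $E=\{r_1<r_2<\cdots\}$ be infinite. Every complex number of modulus at most $2$ is a sum of two numbers of modulus $1$. It therefore suffices to extend $e(\phi)$ for an arbitrary $\phi:E\to\T$.

Let $J_n=\{r_n,\dots,r_{n+1}-1\}$. For $j\ge0$ let $U_j$ be the union of the $J_n$ with $|J_n|\le2^j$, and put $U_{-1}=\varnothing$. Then $U_j\subset E^{(2^j)}+I_{2^j}$, so $U_j$ is a distal interpolation set. We construct distal sequences $f_j:\N\to[0,2^{1-j}]$, for $j\ge0$, such that $f_j$ vanishes on $U_{j-1}$ and
\begin{equation}\label{eq:gaps}
\sum_{i\in J_n}(f_0+\dots+f_j)(i)\equiv\phi(r_{n+1})-\phi(r_n)\pmod1\qquad\text{whenever }|J_n|\le2^j.
\end{equation}

Suppose that $f_0,\dots,f_{j-1}$ are given. For each $n$ with $2^{j-1}<|J_n|\le2^j$, choose $\theta_n\in[0,1)$ with
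\[
\theta_n\equiv\phi(r_{n+1})-\phi(r_n)-\sum_{i\in J_n}(f_0+\dots+f_{j-1})(i)\pmod1.
\]
Prescribe the constant value $\theta_n/|J_n|$ on each such $J_n$, and the value $0$ on $U_{j-1}$. Extend this function from $U_j$ to a distal sequence, take the real part, and truncate it to $[0,2^{1-j}]$. The result $f_j$ is distal by (D1) and still has the prescribed values. So \eqref{eq:gaps} holds.

The series $f=\sum_jf_j$ converges uniformly, so $f$ is distal. If $|J_n|\le2^j$, then all terms after $f_j$ vanish on $J_n$. Hence $\sum_{i\in J_n}f(i)\equiv\phi(r_{n+1})-\phi(r_n)$ for every $n$. Choose $\beta$ so that
\[
\psi(n)=e\Big(\beta+\sum_{i=1}^{n-1}f(i)\Big)
\]
satisfies $\psi(r_1)=e(\phi(r_1))$. Then $\psi=e(\phi)$ on all of $E$, and $\psi$ is distal by (D2).
\end{proof}

Call $E$ \emph{stable} if $E+I_H$ is a distal interpolation set for every $H\in\N$. The empty set is stable, and every stable set is a distal interpolation set.

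\begin{lemma}\label{lem:stable}
If $E^{(K)}$ is stable for every $K\in\N$, then $E$ is stable.
\end{lemma}

\begin{proof}
Fix $H$, and let $A$ be the intersection of $E+I_H$ with a residue class modulo $H$. The indicators of the residue classes are distal, so by (D1) it suffices to show that each such $A$ is a distal interpolation set.

Let $n\in A^{(K)}$, and choose $n'\in A$ with $0<n'-n\le K$. Since $n'\equiv n\pmod H$, we have $n'-n\ge H$. Write $n=a+s$ and $n'=a'+s'$ with $a,a'\in E$ and $s,s'\in I_H$. Then $1\le a'-a\le K+H$, so $a\in E^{(K+H)}$. This proves that
\[
A^{(K)}+I_K\subset E^{(K+H)}+I_{K+H}.
\]
By hypothesis the right side is a distal interpolation set for every $K$. Lemma \ref{lem:gaps} now applies to $A$.
\end{proof}

\subsection{Proof of the characterization}
In the second half of the proof we obtain subset sums from a recurrent point. This step is a dynamical counterpart of the ultrafilter arguments in \cite{BPS}.

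\begin{proof}[Proof of Theorem \ref{thm:distal}]
Suppose first that $E$ is not scattered, so that it contains a translate of each $\Sigma_n=\Sigma(h_1,\dots,h_n)$. For $N>n$ we have $\Sigma_N\supset\Sigma_n+h_{n+1}+\dots+h_N$. Hence $E$ contains translates of $\Sigma_n$ arbitrarily far to the right, and we can choose pairwise disjoint sets $b_n+\Sigma_n\subset E$.

Assume that a distal sequence $F(T^nx)$ equals $1$ on $\{b_n:n\in\N\}$ and $0$ on the rest of $E$. Let $y$ be the limit of a subsequence of $(T^{b_n}x)$. Then $F(y)=1$, while $F(T^qy)=0$ for every nonzero $q\in\bigcup_n\Sigma_n$. This contradicts (D3). So $E$ is not a distal interpolation set.

Conversely, suppose that $E$ is not a distal interpolation set. Then $E_0=E$ is not stable. Applying Lemma \ref{lem:stable} repeatedly, we find $K_1,K_2,\dots$ such that none of the sets $E_i=(E_{i-1})^{(K_i)}$ is stable. In particular, $E_0\supset E_1\supset\cdots$ are all nonempty.

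Let $\sigma$ be the left shift on $\{0,1\}^{\N\cup\{0\}}$, and put
\[
Y_i=\overline{\{\sigma^n1_E:n\in E_i\}},\qquad Y=\bigcap_iY_i,\qquad O(y)=\overline{\{\sigma^hy:h\ge1\}}.
\]
The set $Y$ is compact and nonempty, and $y(0)=1$ for every $y\in Y$. The closed set $\bigcup_{h=1}^{K_i}\sigma^{-h}Y_{i-1}$ contains $\sigma^n1_E$ for each $n\in E_i$, so it contains $Y_i$. Thus for $y\in Y$ the set $O(y)$ meets every $Y_i$. By compactness,
\begin{equation}\label{eq:return}
O(y)\cap Y\ne\varnothing\qquad(y\in Y).
\end{equation}

Consider the closed sets $Z$ with $\sigma Z\subset Z$ and $Z\cap Y\ne\varnothing$. By compactness and Zorn's lemma, there is a minimal such set $Z$. Take $y\in Z\cap Y$. By \eqref{eq:return}, the set $O(y)\subset Z$ has the same two properties, so $O(y)=Z$. In particular, $y\in O(y)$.

We now choose $h_1,h_2,\dots$ so that $y=1$ on every $\Sigma_n=\Sigma(h_1,\dots,h_n)$. This holds for $\Sigma_0=\{0\}$. If it holds for $\Sigma_n$, use $y\in O(y)$ to find $h_{n+1}\ge1$ such that $\sigma^{h_{n+1}}y$ agrees with $y$ on $\Sigma_n$. Then $y=1$ on $\Sigma_n\cup(\Sigma_n+h_{n+1})=\Sigma_{n+1}$. Since $y$ is a limit of shifts of $1_E$, the set $E$ contains a translate of every $\Sigma_n$. So $E$ is not scattered.
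\end{proof}

For scattered sets, parts (a) and (c) of Corollary \ref{cor:distal} appear in \cite{BPS}. We include the short arguments.

\begin{proof}[Proof of Corollary \ref{cor:distal}]
(a) If a set $A$ has positive upper Banach density, then by the pigeonhole principle so does $A\cap(A-h)$ for some $h\in\N$. Starting from a set $E$ of positive upper Banach density and iterating, we get $h_1,h_2,\dots$ such that $\bigcap_{q\in\Sigma(h_1,\dots,h_n)}(E-q)\ne\varnothing$ for every $n$. So $E$ is not scattered.

(b) As shown above, a set that is not scattered contains infinitely many translates of $\{0,h_1\}$. Its gaps therefore do not tend to infinity.

(c) Suppose that $b_n+\Sigma(h_1,\dots,h_n)\subset E\cup E'$ for all $n$. Pass to a subsequence of $n$ along which, for each finite nonempty $I\subset\N$, the statement $b_n+\sum_{i\in I}h_i\in E$ is eventually true or eventually false. This colors the sets $I$ with two colors. By Hindman's finite unions theorem \cite{Hin}, there are disjoint finite nonempty sets $T_0,T_1,\dots$ all of whose finite nonempty unions have the same color. Put $h_j'=\sum_{i\in T_j}h_i$. Then one of $E$ and $E'$ contains a translate of $h_0'+\Sigma(h_1',\dots,h_n')$ for every $n$, so that set is not scattered.
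\end{proof}

\section{Open questions}

We do not have a characterization of $k$-step interpolation sets comparable to Theorem \ref{thm:distal}. A first step would be the analogue of Corollary \ref{cor:distal}(c). The step must be allowed to increase, since $I_0$-sets are not closed under unions.

\begin{question}
Is the union of two $k$-step interpolation sets always a $k'$-step interpolation set for some $k'$?
\end{question}

A set of integers is \emph{quasi-independent} if it satisfies no nontrivial linear relation with coefficients in $\{-1,0,1\}$. Let $A$ be a finite nonempty subset of a $k$-step interpolation set, and let $q$ be the largest size of a quasi-independent subset of $A$. Then $A$ lies in a progression of rank $q$ with all side lengths $3$, so Theorem \ref{thm:main} gives $|A|\le Cq^k\log(3q)$. For $k=1$, Pisier's theorem \cite{Pis} removes the logarithm.

\begin{question}
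Let $E$ be a $k$-step interpolation set. Is there $c>0$ such that every finite $A\subset E$ has a quasi-independent subset of size at least $c|A|^{1/k}$?
\end{question}

\end{document}
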